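# Slowly Turning Slits and Support Points of the Class S

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a partial converse to the π/4 theorem for the class S of normalized univalent functions. Consider a slit whose argument, as a function of the logarithm of the modulus, has its first nine derivatives bounded by a small absolute constant. We show that its Riemann map is an extreme point of the closed convex hull of S, and that it is a support point exactly when the slit is analytic. Consequently, the arc omitted by a support point can wind and oscillate arbitrarily often. This answers two questions of Duren in the negative.

## 1 Introduction and results

We look for conditions on a slit under which its Riemann map solves a linear extremal problem. Let S be the class of univalent functions on the unit disk 𝔻 with f(0)=0 and f′(0)=1. A function f∈S is a *support point* if it maximizes Re L over S for a continuous linear functional L on H(𝔻) that is not constant on S. We call L a *coefficient functional* if it is a finite linear combination of Taylor coefficients.

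By a *slit* we mean an arc
$$\Gamma=\{-e^{x+i\theta(x)}: x\ge x_0\},\qquad \theta \text{ real}.$$
Its *radial angle*, the angle between tangent and radius, is arctan θ′. We write $f_\Gamma$ for the unique function in S that maps 𝔻 onto the complement of tΓ for some t>0. A slit is *analytic* if Γ∪{∞} is a regular analytic arc on the sphere, both endpoints included.

The π/4 theorem of Pfluger [11] and Brickman and Wilken [2] says that every support point equals $f_\Gamma$ for an analytic slit with |θ′|≤1. For the opposite direction, we call Γ *ε-flat* if θ∈C⁹ and
$$|\theta^{(n)}(x)|\le\varepsilon\qquad(x\ge x_0,\ n=1,\dots,9).$$
The function θ itself may be unbounded.

**Theorem 1.** *There is an absolute constant ε₀>0 such that, for every ε₀-flat slit Γ, the function $f_\Gamma$ is an extreme point of the closed convex hull of S. It is also a locally uniform limit of support points of coefficient functionals.*

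The second theorem identifies the support points among these functions.

**Theorem 2.** *For an ε₀-flat slit Γ the following are equivalent.*

*(a) Γ is analytic.*

*(b) $f_\Gamma$ is a support point of S.*

*(c) $f_\Gamma$ is the only maximizer over S of Re L, for some continuous linear functional L.*

Duren asked whether the arc omitted by a support point must have monotonic argument, and whether its radial angle must be monotonic, see [7, Problem 6.72]. Both answers are negative.

**Corollary 3.** *For every n∈ℕ there is a support point whose slit winds more than n times around the origin. There is also one whose radial angle changes sign more than n times. In both cases the functional can be taken to be a coefficient functional.*

Theorem 1 also applies to logarithmic spirals. Recall that the *Hayman index* of f∈S is the limit of $(1-r)^2\max_{|z|=r}|f(z)|$ as r→1.

**Corollary 4.** *If α∈(−π/2,π/2) and 0<|tan α|≤ε₀, then*
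$$k_\alpha(z)=z(1-z)^{-1-e^{2i\alpha}}$$
*is an extreme point of the closed convex hull of S with Hayman index 0. The infimum of the Hayman index over all support points is 0.*

Section 2 provides distortion estimates and an area inequality. In Section 3 we sum this inequality over all scales to obtain a linear functional that is maximized only by $f_\Gamma$ (Proposition 8), and we deduce Theorem 1. Theorem 2 is proved in Section 4 and the corollaries in Section 5. The construction of an integral kernel is postponed to the Appendix.

*Remark 1.* Brickman [1] proved that an extreme point of S omits an arc of increasing modulus; see [4, Chapters 9 and 10] for the general theory. The closest earlier sufficient condition known to us is due to Pearce [10], who showed that half-lines with radial angle at most π/4 give support points and extreme points. Kirwan and Pell [9] showed that shortening the slit of a support point produces further support points.

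Both monotonicity properties hold for point evaluation functionals by work of Brown [3]. As far as we recall, numerical experiments of Pearce with derivative functionals suggested that they fail in general, but we know of no proof. Extreme points that are not support points, and limits of support points, were studied by Hamilton [6] and by Duren and Leung [5].

Lemma 7 below is an instance of the extremal metric method of Grötzsch, Teichmüller and Jenkins [8]. The Appendix uses almost analytic extension, a device due to Hörmander and Dyn'kin.

*Remark 2.* We do not compute ε₀, and we have not tried to minimize the number of derivatives. Whether every support point of S is an extreme point remains open. Theorem 1 confirms this for flat slits only.

## 2 Some basic tools

The letters C and c denote positive absolute constants, and ε is always assumed small. A small absolute constant δ≤1/8 will be fixed in Section 3.

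Let Γ be a flat slit and Ω=ℂ∖Γ. Let 𝒰 be the class of univalent functions G on Ω with G(0)=0 and G′(0)=1. If $\Omega=tf_\Gamma(\mathbb D)$, then
$$G(w)=t\,g(f_\Gamma^{-1}(w/t))$$
defines a linear homeomorphism H(𝔻)→H(Ω). It carries S onto 𝒰 and $f_\Gamma$ to the identity. For G∈𝒰 put
$$V=\log\frac{G(w)}{w},\qquad V(0)=0 .$$
After dilating Γ we may assume that x₀≥2 is a large absolute constant. Since G is univalent for $|w|<e^{x_0}$, we can choose this constant so that |V|<δ/4 for |w|≤e and all G∈𝒰.

We continue θ′ to the left of x₀ by its Taylor polynomial of degree 8 times a cutoff function. This increases the flatness constant by at most an absolute factor. From now on we assume
$$|\theta^{(n)}(x)|\le\varepsilon e^{-(x-R)^+}\qquad(x\in\mathbb R,\ n=1,\dots,9),\tag{1}$$
where R≥x₀ is an integer or R=∞. For R=∞ the right side is ε. No constant will depend on R.

We use the coordinate ξ=log w on the strip
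$$\Sigma=\{\xi=\gamma(x)+iy: x\in\mathbb R,\ |y|<\pi\},\qquad \gamma(x)=x+i\theta(x).$$
The exponential maps Σ injectively onto a subset of Ω of full measure. Primes on holomorphic functions denote ξ-derivatives, and ∬ means integration over Σ with respect to area. We put
$$\rho=\pi-|y|,\qquad P_k=\Sigma\cap\{k\le x\le k+1\},$$
$$\zeta_j=\gamma(j+\tfrac12),\qquad B_j=e^{\zeta_j},\qquad \Delta_j=\{|\xi-\zeta_j|<\tfrac12\}\subset P_j .$$

**Lemma 5.** *There is η=η(ε), tending to 0 with ε, such that every G∈𝒰 satisfies*
$$|1+V'|\le \frac5\rho,\qquad \frac{d}{dx}\operatorname{Re}V(\gamma(x))\le\eta .$$

*Proof.* The function $G(e^\xi)$ is univalent and zero-free on Σ, with logarithmic derivative 1+V′. Koebe's one-quarter theorem gives |1+V′(ξ)|≤4/r, where r is the conformal radius of Σ at ξ. Since $r\ge\rho/\sqrt{1+\varepsilon^2}$, the first estimate follows.

The strip contains the rectangle with centre γ(x) and half-sides $\varepsilon^{-1/2}$ and $\pi-\varepsilon^{1/2}$. The conformal radius of this rectangle at its centre tends to 4 as ε→0. Hence Re((1+V′)γ′)−1≤o(1) on γ, which is the second estimate. ∎

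We assume η≤1/8. Integration along vertical segments gives
$$|e^{V(\xi)}|\le C\rho^{-5}\,|e^{V(\gamma(x))}|.\tag{2}$$

Next, consider the two-valued function $\varphi_j(\xi)=(1-e^{\xi-\zeta_j})^{-1/2}$. For ξ∈Σ∖Δ_j and |u|≤1/4 we have
$$|\varphi_j(\xi)|\asymp e^{-(x-j)^+/2},\qquad |\varphi_j(\xi+u)-\varphi_j(\xi)|\le C_1e^{-(j-x)^+}|\varphi_j(\xi)||u|,\tag{3}$$
where C₁ does not depend on δ. For integers 0≤j≤R and k≥0 let
$$\kappa_{jk}=\exp\big(-\tfrac12(k-j)^+-\tfrac9{10}(k-R)^+\big).$$
The following lemma is proved in the Appendix.

**Lemma 6.** *For every integer 0≤j≤R there is a bounded continuous function $H_j$ of w∈ℂ which, as a function of ξ, is C¹ on $\overline\Sigma$ and has the following properties.*

*(a) $H_j=1$ for x≤0, and $H_j=\overline{\varphi_j\gamma'}/(\varphi_j\gamma')$ on ∂Σ∩{x≥1}.*

*(b) The kernel $K_j=-\pi^{-1}\varphi_j^2\,\partial H_j/\partial\bar\xi$ satisfies*
$$|K_j|\le C\varepsilon\kappa_{jk}\rho^7|\varphi_j|\ \text{ on }P_k\setminus\Delta_j,\qquad \iint_{\Delta_j}|K_j|\le C\varepsilon .$$

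*(c) The number $\sigma_j=\iint K_j$ satisfies |σ_j|≤Cε.*

Now fix G∈𝒰 and j. Put $v_j=V(\zeta_j)$ and $\tilde G=G/G(B_j)$. The quotient $(1-\tilde G)/(1-w/B_j)$ is holomorphic and zero-free on Ω. Let s be its square root with s(0)=1. The differential
$$dW_j=\Big(\frac{1+V'}{s}-1\Big)\varphi_j\,d\xi=\frac{d\tilde G}{\tilde G\sqrt{1-\tilde G}}-\varphi_j\,d\xi$$
is holomorphic on the two-sheeted cover of Ω branched at B_j. This cover is simply connected, so there is a primitive W_j that vanishes at B_j. It changes sign when the sheets are exchanged. Therefore $Y_j=W_j/\varphi_j$ is holomorphic on Ω. We set
$$T_j=\iint Y_jK_j,\qquad D_j=\iint|W_j'|^2 .$$

**Lemma 7.** *We have $|W_j'|\le C/\rho$ on Σ∖Δ_j, and*
$$\operatorname{Re}(v_j+T_j)\le-\frac{D_j}{2\pi}.$$

*Proof.* We drop the index j.

1) A point of Σ∖Δ is the centre of a disk of radius cρ on which $\tilde G$ is univalent and omits 0 and 1. By Koebe's theorem,
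$$|\varphi+W'|^2\le\Big|\frac{\tilde G'}{\tilde G}\Big|\Big(\Big|\frac{\tilde G'}{\tilde G}\Big|+\Big|\frac{\tilde G'}{1-\tilde G}\Big|\Big)\le \frac C{\rho^2}.$$
This proves the first claim. In particular, W grows at most linearly in x and logarithmically in 1/ρ, so the integral T converges absolutely.

2) In the metric $|dt|/(|t||1-t|^{1/2})$, the set {|t|>r} has area const−2π log r+o(1) as r→0. The function $\tilde G$ maps Ω∩{|w|>r} injectively into {|t|>(1−o(1))r/|G(B)|}. The function w/B maps the same set onto almost all of {|t|>r/|B|}. Subtracting the two areas and letting r→0, we get
$$D+2\operatorname{Re}\iint W'\bar\varphi\le 2\pi\operatorname{Re}v.\tag{4}$$

3) Let W(0) be the value at the origin on the sheet where φ=1. A primitive of $dt/(t\sqrt{1-t})$ is $\log\frac{1-\sqrt{1-t}}{1+\sqrt{1-t}}$. Hence $e^{W(0)}=B/G(B)$, and so Re W(0)=−Re v.

The form $\omega=W(\bar\varphi\,d\bar\xi-H\varphi\,d\xi)$ is single-valued on Ω∖{0,B}, its coefficients are bounded near B, and
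$$d\omega=-2i\,(W'\bar\varphi-\pi YK)\,dA .$$
Apply Stokes' theorem on {|x|<X, ρ>τ}, and let first τ→0 and then X→∞. The boundary terms behave as follows.

- For x≥1, the upper and lower edges contribute O(τ log(1/τ)) by Lemma 6(a).
- For x≤1, these edges cancel in the limit, because they approach the same curve inside Ω.
- The right edge contributes $O(Xe^{-X/2})$.
- The left edge contributes 4πiW(0) in the limit.

Thus $\iint W'\bar\varphi=\pi T-2\pi W(0)$. Inserting this into (4) gives the assertion. ∎

## 3 Proof of Theorem 1

Define the weights
$$m_k=\exp\big(-\tfrac k4-(k-R)^+\big),\qquad k\ge0 .$$
In what follows, j always denotes an integer with 0≤j≤R. The definitions give $m_{k+1}\le e^{-1/4}m_k$ and
$$\sum_j m_j\kappa_{jk}\le Cm_k,\qquad m_j\kappa_{jk}\le e^{-|j-k|/8}\sqrt{m_jm_k}.\tag{5}$$
With Z=G(w)/w we put
$$\Lambda_j(G)=Z(\zeta_j)+\iint\big(Z-Z(\zeta_j)\big)K_j,\qquad \Lambda=\sum_j m_j\Lambda_j .$$
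These expressions are linear in G, and Λ_j(id)=1.

By Lemma 5 and (2), every G∈𝒰 satisfies $|Z|\le Ce^{x/8}\rho^{-5}$ for x≥0. Lemma 6 and (5) then show that the sum and the integrals converge absolutely, with a majorant independent of G. Truncating them, we see that Λ is a uniform limit on 𝒰 of continuous linear functionals on H(Ω).

**Proposition 8.** *If (1) holds with ε below a suitable absolute constant, then Re Λ(G)<Λ(id) for every G∈𝒰 other than the identity.*

*Proof.* 1) *The first scale with a large deviation.* Put
$$d_k=\sup_{P_k}\rho|V|,\qquad N=\min\{k\ge0: d_k\ge\delta\},\qquad E=\sum_{k<N}m_kd_k^2 .$$
The choice of x₀ gives N≥1, and 0<E<∞ because G≠id. We allow N=∞, in which case all terms with k≥N or j≥N are absent and (x−N)⁺=0. Lemma 5 and (2) yield
$$|V|\le C\big(1+(x-N)^++\log\tfrac\pi\rho\big),\qquad |e^V|\le C\rho^{-5}e^{(x-N)^+/8}.\tag{6}$$

Suppose N<∞. There is a point of P_N with ρ|V|≥δ/2, and by (6) it satisfies ρ≥c. On the domain {N−2<x<N+2, ρ>c/2} we have |V|≤C, while $|V|\le d_{N-1}$ on $\Delta_{N-1}$. The harmonic measure of this disk, seen from the chosen point, is bounded below. The two-constants theorem therefore bounds $d_{N-1}$ below by a positive absolute constant. Consequently,
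$$\sum_{k\ge N}m_ke^{(k-N)/8}\le Cm_N\le CE.\tag{7}$$

2) *Linearization.* Let U be the set of ξ∈Σ with x≤N such that |V|≤δ on the vertical segment from γ(x) to ξ. It contains {x≤N, ρ≥1}, and
$$\rho\le d_k/\delta\quad\text{on }P_k\setminus U\qquad(k<N).\tag{8}$$
Let j<N. We claim that on the connected set U∖Δ_j,
$$W_j(\xi)=\int_\xi^{\xi+V(\xi)-v_j}\varphi_j ,$$
where we integrate along the segment, whose length is at most 2δ≤1/4.

Indeed, $\varphi_j(\xi+V-v_j)=\pm\varphi_j(\xi)/s$, and letting x→−∞ shows that the sign is +. So both sides have the same derivative. The double cover of U∖Δ_j is connected, since this set contains ∂Δ_j. The difference of the two sides is thus a constant that changes sign with the sheet, and it must vanish.

By (3) we obtain
$$|Y_j-(V-v_j)|\le C_1e^{-(j-x)^+}|V-v_j|^2\quad\text{on }U\setminus\Delta_j.\tag{9}$$
We now fix δ≤1/8 with 4C₁δ≤1. Then |V−v_j|≤2|Y_j| on U∖Δ_j. On Δ_j the maximum principle gives $|Y_j-(V-v_j)|\le Cd_j^2$. Moreover, |W_j|≤C on U∖Δ_j, so Lemma 7 gives
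$$|W_j|\le C\big(1+(x-N)^+\big)/\rho\quad\text{on }\Sigma\setminus\Delta_j.\tag{10}$$

3) *An upper bound for E.* We show that
$$E\le C\sum_{j<N}m_j\big(D_j+|v_j|^2\big).\tag{11}$$
Since W_j vanishes at the branch point, the mean value inequality in the local parameter $\sqrt{\xi-\zeta_j}$ gives $|W_j|\le C\sqrt{D_j}$ on $\overline{\Delta_j}$. Outside Δ_j, the mean value inequality gives $|W_j'|\le C\sqrt{D_j}/\rho$. Hence, for j≤k<N,
$$|W_j|\le C(1+k-j)\sqrt{D_j}/\rho\quad\text{on }P_k .$$
Using step 2, (3) and the maximum principle on Δ_j, we find
$$\rho|V|\le M:=C(1+k-j)e^{(k-j)/2}\big(\sqrt{D_j}+|v_j|\big)\quad\text{on }P_k\cap U .$$

For ξ∈P_k∖U, let ξ₁ be the last point of U on the segment from γ(x) to ξ, and put ρ₁=ρ(ξ₁). Then |V(ξ₁)|=δ, so ρ₁≤M/δ. By Lemma 5,
$$\rho|V(\xi)|\le\rho\big(\delta+C\log(\rho_1/\rho)\big)\le C\rho_1\le CM .$$
Thus d_k≤CM. We use this with j=k for k≤R, and with j=R for k>R. In the second case $m_k=m_Re^{-5(k-R)/4}$, and $\sum_l(1+l)^2e^{-l/4}$ converges. This proves (11).

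4) *The terms with j<N.* Write $\Lambda_j(G)-1=e^{v_j}-1+T_j+r_j$, where
$$r_j=\iint(e^V-1-V)K_j+\iint(V-v_j-Y_j)K_j-\sigma_j(e^{v_j}-1-v_j).$$
Each of these three terms has modulus at most CεA_j, with
$$A_j=d_j^2+\sum_{k<N}\kappa_{jk}d_k^2+\sum_{k\ge N}\kappa_{jk}e^{(k-N)/8}.$$
For the last term this is Lemma 6(c). For the two integrals we use Lemma 6(b) and distinguish four regions.

- The disk Δ_j contributes $O(\varepsilon d_j^2)$ by step 2.
- On (P_k∩U)∖Δ_j with k<N, we have |V|≤min(δ,d_k/ρ). By (9), the integrands are at most $C\varepsilon\kappa_{jk}(d_k^2+e^{-(j-k)^+}d_j^2)$. Here $\sum_k\kappa_{jk}e^{-(j-k)^+}\le C$.
- On P_k∖U with k<N, they are at most $C\varepsilon\kappa_{jk}\rho^2\le C\varepsilon\kappa_{jk}d_k^2$, by (6), (10) and (8).
- On P_k with k≥N, they are at most $C\varepsilon\kappa_{jk}e^{(k-N)/8}$, by (6) and (10).

Since $T_j=\iint VK_j-\sigma_jv_j-\iint(V-v_j-Y_j)K_j$, we also get
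$$|T_j|\le C\varepsilon\Big(A_j+\sum_{k<N}\kappa_{jk}d_k\Big).\tag{12}$$
Now (5), (7) and the Cauchy–Schwarz inequality give
$$\sum_{j<N}m_j\big(|r_j|+d_j|T_j|\big)\le C\varepsilon E.\tag{13}$$

Put $a_j=\operatorname{Re}v_j$ and $u_j=-\operatorname{Re}(v_j+T_j)$. By Lemma 7, $u_j\ge D_j/2\pi\ge0$. Since |v_j|≤d_j≤1/2, we have
$$\operatorname{Re}(e^{v_j}-1)\le a_j+a_j^2-\tfrac14|v_j|^2,\qquad a_j^2\le|a_j|(u_j+|T_j|)\le\tfrac12u_j+d_j|T_j| .$$
Therefore
$$\operatorname{Re}\Lambda_j(G)-1\le-\frac{D_j}{4\pi}-\frac{|v_j|^2}{4}+d_j|T_j|+|r_j| .$$
Together with (11) and (13), this yields
$$\sum_{j<N}m_j\big(\operatorname{Re}\Lambda_j(G)-1\big)\le(-c+C\varepsilon)E.\tag{14}$$

5) *The terms with j≥N.* Let N<∞ and $\ell=1+\sum_{k<N}d_k$. By the Cauchy–Schwarz inequality and (7),
$$m_N\ell\le m_N+C\sqrt{m_NE}\le CE .$$
Lemma 7 and (12) give $a_{N-1}\le|T_{N-1}|\le C\varepsilon\ell$, and we also know that $a_{N-1}\le1$. For j≥N, Lemma 5 gives $\operatorname{Re}v_j\le a_{N-1}+\eta(j-N+1)$. Hence
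$$|e^{v_j}|-1\le C\big(\varepsilon\ell+\eta(j-N+1)\big)e^{(j-N)/8}.$$
By Lemma 6, (6) and (8), we have furthermore
$$|\Lambda_j(G)-e^{v_j}|=\Big|\iint(e^V-1)K_j-\sigma_j(e^{v_j}-1)\Big|\le C\varepsilon\Big(\ell+\sum_{k\ge N}\kappa_{jk}e^{(k-N)/8}\Big).$$
Summing with the help of (5) and (7), we obtain
$$\sum_{j\ge N}m_j\big(\operatorname{Re}\Lambda_j(G)-1\big)\le C(\varepsilon+\eta)E .$$
Adding (14) gives Re Λ(G)−Λ(id)≤(−c+Cε+Cη)E. This is negative once ε is small enough. ∎

*Proof of Theorem 1.* Choose ε₀ so small that Proposition 8 applies after the extension of θ, and take R=∞. Transfer Λ from 𝒰 to S. It is a uniform limit on S of continuous linear functionals. Taylor polynomials converge on compact sets uniformly over S, so Λ is even a uniform limit on S of coefficient functionals L_ν.

It follows that Re Λ extends to a continuous affine function on the closed convex hull of S, which is compact. Its maximum set is a compact face. The extreme points of this face are extreme points of the hull, so they lie in S by Milman's theorem. By Proposition 8 they all equal $f_\Gamma$. Hence $f_\Gamma$ is an extreme point of the hull.

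Let g_ν maximize Re L_ν over S. For large ν the functional L_ν is not constant on S, so g_ν is a support point. Every limit point of (g_ν) maximizes Re Λ, and therefore $g_\nu\to f_\Gamma$. ∎

## 4 Proof of Theorem 2

The implication (c)⇒(b) is trivial, and (b)⇒(a) is part of the π/4 theorem. It remains to prove (a)⇒(c), so let Γ be analytic.

1) Near infinity, Γ is given by 1/w=τu(τ) with τ≥0, where u is analytic and u(0)≠0. The relation $e^{-x}=\tau|u(\tau)|$ can be inverted analytically, so θ is an analytic function of $e^{-x}$ at 0. Thus $\theta^{(n)}=O(e^{-x})$ for n≥1, and (1) holds with the same ε and some finite R.

For this R, the sum defining Λ is finite. By Proposition 8 it suffices to show that each Λ_j agrees on 𝒰 with a continuous linear functional on H(Ω).

2) Let w* be the Schwarz function of the arc. It is meromorphic near Γ∪{∞}, equals $\bar w$ on Γ, and has a simple pole at ∞. In a small simply connected neighbourhood of Γ∪{∞} that avoids 0 and B_j, the function
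$$\hat h(w)=\Big(\frac{1-w/B_j}{1-w^*/\overline{B_j}}\Big)^{1/2}\frac{w}{w^*}\,\frac{dw^*}{dw}$$
is holomorphic. By Lemma 6(a), it equals H_j on Γ for one choice of the root.

Take a smooth cutoff χ that is supported in this neighbourhood and equals 1 near Γ∪{∞}. Put
$$\hat H=H_j+\chi(\hat h-H_j),\qquad \hat K=-\pi^{-1}\varphi_j^2\,\partial\hat H/\partial\bar\xi .$$
The kernel $\hat K$ is integrable and has compact support in Ω∖{0}. Replacing K_j by $\hat K$ in the definition of Λ_j therefore gives a continuous linear functional $\hat\Lambda_j$ on H(Ω).

3) Let G∈𝒰 be bounded. Then $(Z-Z(\zeta_j))\varphi_j^2$ is bounded and holomorphic on Ω and tends to 0 at ∞. The function $\hat H-H_j$ is bounded and locally Lipschitz, and it vanishes on Γ and near 0. Stokes' theorem gives
$$\iint\big(Z-Z(\zeta_j)\big)(\hat K-K_j)=0,$$
that is, $\hat\Lambda_j(G)=\Lambda_j(G)$.

Bounded functions are dense in 𝒰, as the dilations g(rz)/r of g∈S show. Both functionals are continuous on 𝒰, so they agree on all of 𝒰. ∎

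## 5 Winding and oscillating slits

*Proof of Corollary 3.* For M>0 and x≥0 let
$$u_M(x)=-\log(e^{-x}+e^{-M}).$$
This function increases from a negative value to M, and it is analytic in $e^{-x}$ on a neighbourhood of [0,1]. Since $u_M'=1/(1+e^{x-M})$, its derivatives of orders 1 to 9 are bounded independently of M. Hence there is a fixed a>0 such that
$$\theta=a\,u_M\qquad\text{and}\qquad\theta=a\sin u_M$$
define analytic ε₀-flat slits for every M. By Theorem 2, both give support points. Along the first slit the argument increases by more than aM. Along the second, θ′ changes sign at least M/π−1 times.

To pass to coefficient functionals, take the support points $g_\nu\to f_\Gamma$ from Theorem 1. By the π/4 theorem, their slits are given by 1-Lipschitz functions θ_ν, and the moduli of their tips lie in [1/4,1]. Normalize the θ_ν by multiples of 2π.

By the Arzelà–Ascoli theorem, every subsequence of these slits has a further subsequence that converges locally uniformly to a slit. By Carathéodory's kernel theorem, the limit is the slit omitted by $f_\Gamma$. Any finite amount of winding and any finite number of oscillations of θ are therefore inherited by θ_ν for large ν. ∎

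In the second example with M large, neither the argument, nor the radial angle, nor the modulus of the radial angle is monotonic.

*Proof of Corollary 4.* The spirallike Koebe function k_α omits an arc of a logarithmic spiral with |θ′|≡|tan α|. So Theorem 1 applies. The bound $|k_\alpha(z)|\le C|1-z|^{-2\cos^2\alpha}$ shows that its Hayman index is 0.

For f∈S, the quantity $r^{-1}(1-r)^2\max_{|z|=r}|f(z)|$ is non-increasing in r [4, Chapter 5]. The Hayman index is thus an infimum of continuous functions of f, and hence upper semicontinuous. It therefore tends to 0 along the support points that converge to k_α. ∎

## Appendix

*Proof of Lemma 6.* 1) Put x_j=j+1/2 and
$$X=e^{\gamma(x)-\zeta_j},\qquad p=1+X,\qquad q=X/p .$$
On ∂Σ we have $\varphi_j^{-2}=p$. The boundary value required in (a) is therefore $e^{i\psi}$, where
$$\psi=\arg p-2\arctan\theta' .$$
We take the continuous branch of arg p that is principal for x≤x_j.

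We have |p|≥c max(1,|X|). So q is bounded, and
$$|\operatorname{Im}q|=\frac{|\operatorname{Im}X|}{|p|^2}\le C\varepsilon|x-x_j|e^{-|x-x_j|}.$$
Since (log p)′=γ′q and q′=γ′q(1−q), the n-th derivative of log p is a polynomial with real coefficients in $q,\gamma',\dots,\gamma^{(n)}$. Its imaginary part is bounded by $C(|\operatorname{Im}q|+|\theta'|+\dots+|\theta^{(n)}|)$. As j≤R, assumption (1) gives
$$|\psi^{(n)}(x)|\le C\varepsilon e^{-\frac9{10}(x-R)^+}\qquad(n=1,\dots,8).$$
In addition, |ψ|≤Cε on [0,1] and at x_j.

2) Let χ₀ be smooth, with χ₀=0 for x≤0 and χ₀=1 for x≥1. Define
$$h_0=e^{i\chi_0\psi},\qquad h_{n+1}=h_n'/\gamma' .$$
The functions h₁,…,h₈ vanish for x≤0 and obey the same bound as the derivatives of ψ.

Let χ₁ be a smooth cutoff that is supported in [−1,1] and equals 1 near 0. With τ=y−π for y≥0 and τ=y+π for y<0, set
$$H_j=h_0(x)+\chi_1(\tau)\sum_{n=1}^7h_n(x)\frac{(i\tau)^n}{n!}.$$
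This function equals h₀ on both edges of Σ. It is thus a continuous function of w, and (a) holds.

In our coordinates, $\partial/\partial\bar\xi=\frac12(\partial_x+i\gamma'\partial_y)$. Near τ=0 the sum telescopes to
$$\frac{\partial H_j}{\partial\bar\xi}=\frac{\gamma'}2\,h_8\,\frac{(i\tau)^7}{7!}.$$
Elsewhere ρ≥c, and every term of the derivative contains one of h₁,…,h₈. Consequently,
$$|\partial H_j/\partial\bar\xi|\le C\varepsilon\rho^7e^{-\frac9{10}(x-R)^+}\quad\text{on }\Sigma .$$
Together with (3) and the integrability of $\varphi_j^2$ on Δ_j, this proves (b).

3) On the cylinder ℂ/2πiℤ, the function $\varphi_j^2$ has a single pole, at ζ_j, with residue −1. It tends to 0 as x→+∞, while H_j−1 is bounded and vanishes for x≤0. The Cauchy–Pompeiu formula gives
$$\sigma_j=1-H_j(\zeta_j)=1-h_0(x_j)=O(\varepsilon),$$
which is (c). ∎
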